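\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\bind}[1]{\lfloor #1\rfloor}
\newcommand{\UU}{\mathsf{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Type}{\mathsf{Type}}
\newcommand{\Elem}{\mathsf{Elem}}
\newcommand{\Term}{\mathsf{Term}}
\newcommand{\NType}{\mathsf{NType}}
\newcommand{\Norm}{\mathsf{Norm}}
\newcommand{\Neut}{\mathsf{Neut}}
\newcommand{\Red}{\mathsf{Red}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\qq}{\mathsf{q}}
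\newcommand{\rr}{\mathsf{r}}
\newcommand{\app}{\mathsf{app}}
\newcommand{\mk}{\mathsf{mk}}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\con}{\mathsf{con}}
\newcommand{\nm}{\mathsf{name}}
\newcommand{\nf}{\mathsf{nf}}
\newcommand{\sort}{\mathsf{sort}}
\newcommand{\leaf}{\mathsf{leaf}}
\newcommand{\Triv}{\mathsf{Triv}}

\begin{document}

\title[Normalization with a proof-irrelevant equality]{Normalization for proof-irrelevant propositions with equality and inductive families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove normalization and decidability of conversion for type theory with an impredicative universe of proof-irrelevant propositions and an equality whose eliminator computes whenever the two sides are convertible, as in Lean. The theory may also have inductive families, structures with $\eta$ and quotients. For non-cumulative universes, reduction outside proofs is strongly normalizing, and in the predicative case so is reduction inside proofs. This answers two questions of Abel and Coquand. Uniqueness of normal forms is proved first, in a classical set model, and existence then follows by a computability argument.
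\end{abstract}

\maketitle

\section*{Introduction}

We show that conversion and type checking are decidable for dependent type theory with an impredicative universe of proof-irrelevant propositions, even when this universe contains an equality type that can be eliminated into \emph{all} universes. Such an eliminator obeys \emph{Werner's rule} \cite{Wer08}: transport along a proof of $a=b$ is the identity as soon as $a$ and $b$ are convertible, whatever the proof may be. This is how equality behaves in Lean \cite{Car19}.

Abel and Coquand \cite{AC20} used this rule to write a proof whose reduction does not terminate, and they left three questions.
\begin{enumerate}
\item Does the theory without the rule have normalization and decidable type checking?
\item Are conversion and type checking decidable with the rule?
\item Does the rule preserve normalization in the predicative case?
\end{enumerate}
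Coquand \cite{Coq23} settled the first question for a cumulative hierarchy of universes with dependent products, and he explicitly left the cast operation aside. We answer the other two positively.

Our main result (Theorem \ref{main}) says that every element has exactly one normal form, in which proofs are erased, and that this normal form is computable. It holds for a class of theories whose simplest member is the one of \cite{Coq23}. The class allows equality, inductive families, structures with $\eta$, quotients, axioms, and large elimination for the non-recursive subsingleton propositions of Lean. The word ``non-recursive'' cannot be dropped, since large elimination for the accessibility predicate makes conversion undecidable \cite{Car19}. The third question is answered by Theorem \ref{sn}.

Several neighbouring results are known. Abel \cite{Abe09} normalizes the logical framework with a proof-irrelevant equality. The strict propositions of \cite{GCST19} come without large elimination of equality. Pujet and Tabareau \cite{PT23} decide conversion for an \emph{observational} equality in an impredicative universe, and \cite{PLT25} adds the rule that a cast between convertible types is the identity. There a cast also computes by recursion on its two types, so the conversion is not that of Lean, where a cast between different product types is stuck. Accessibility is added to the observational setting in \cite{FLP26}. Carneiro et al.\ \cite{CCF26} obtain injectivity of type formers without normalization, by domain theory, but this does not decide conversion.\footnote{We have not been able to consult the recent work \emph{Consolidating Equality in a Proof Irrelevant Universe}, cited in \cite{FLL26}. It may overlap with our treatment of equality.}

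The difficulty with Werner's rule is a circularity. To show that a transport from $P(a)$ to $P(b)$ is computable when $a$ and $b$ are convertible, one needs $P(a)$ and $P(b)$ to have the same computable elements. This is usually a \emph{consequence} of normalization. In the proof-relevant argument of \cite{Coq23}, for instance, two computability witnesses of the same term need not be related. We break the circle by using two models.
\begin{enumerate}
\item The first is a set model in which each type has a quote and a reflect function. Transport is defined by cases on the \emph{set-theoretic equality} of its endpoints. The model separates normal forms, so an element has at most one.
\item Computability can then be defined as a \emph{property} of conversion classes, by cases on the normal form of the type. The second model shows that everything is computable.
\end{enumerate}
The first model adapts the constructions of Friedman \cite{Fri75} and of Berger and Schwichtenberg \cite{BS91} for simple types. The second builds types in stages, in the manner of Allen \cite{All87}. The algebraic setting comes from \cite{Coq23}, and the erasure of proofs to a constant from \cite{ACP09,Coq23}. That proofs need no computability predicate was used in \cite{PT23}.

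We work in ZFC with Grothendieck universes $\VV_1\in\VV_2\in\dots\in\VV_\omega$, where $\mathbb N\in\VV_1$. Unlike the argument of \cite{Coq23}, ours uses excluded middle.

\section{Theories and their models}

\subsection{Sorts}

A \emph{system of sorts} is a decidable set with a decidable partial order $\preceq$, a decidable subset of \emph{propositional} sorts, a computable \emph{level} $|s|\in\mathbb N$, and computable operations $s^+$ and $s\star s'$, such that:
\begin{itemize}
\item sorts of level $0$ are propositional; $s^+$ is not propositional, and $|s^+|>|s|$;
\item $s\star s'$ is propositional if and only if $s'$ is; its level is $0$ if $|s'|=0$, and $\max(|s|,|s'|)$ otherwise;
\item $\star$ is monotone; if $s\preceq s'$ then $|s|\le|s'|$, and $s$ is propositional if $s'$ is.
\end{itemize}
The system is \emph{non-cumulative} if $\preceq$ is equality, and \emph{predicative} if no sort has level $0$. We have three examples in mind.
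\begin{enumerate}
\item[(a)] The cumulative hierarchy $\UU_0\preceq\UU_1\preceq\dots$ of \cite{Coq23}, where $|\UU_n|=n$ and only $\UU_0$ is propositional.
\item[(b)] The non-cumulative sorts of Lean. These are level expressions, identified when they agree for all values of their variables, and $\star$ is $\mathsf{imax}$. The level $|s|$ is the value of $s$ when all variables are $1$. It is $0$ exactly when $s$ is identically $0$, and this is the only propositional sort.
\item[(c)] The predicative non-cumulative system with sorts $\UU_n$ and $\Omega_n$ of level $n\ge1$, where the $\Omega_n$ are propositional and $\UU_n^+=\Omega_n^+=\UU_{n+1}$.
\end{enumerate}

\subsection{Models}

As in \cite{Coq23}, a \emph{model} is a category with families. It has contexts, substitutions, sets $\Type(\Gamma)$ and $\Elem(\Gamma,A)$, an empty context, and extensions $\Gamma.A$ with projection $\pp$ and last variable $v_0$. It has products $\Pi\,A\,B$ with the $\beta$ and $\eta$ laws. For each sort $s$ it has a subset $\Type_s(\Gamma)\subseteq\Type(\Gamma)$ and a type $s\in\Type_{s^+}(\Gamma)$, with $\Elem(\Gamma,s)=\Type_s(\Gamma)$. All this is stable under substitution, and we require:
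\begin{itemize}
\item $\Type_s(\Gamma)\subseteq\Type_{s'}(\Gamma)$ if $s\preceq s'$;
\item $\Pi\,A\,B\in\Type_{s\star s'}(\Gamma)$ if $A\in\Type_s(\Gamma)$ and $B\in\Type_{s'}(\Gamma.A)$;
\item a \emph{proposition}, that is, a type of a propositional sort, has at most one element.
\end{itemize}

A \emph{telescope} over $\Gamma$ is a finite list of types, each in the context extended by the previous ones. A \emph{tuple} of a telescope is a list of elements of these types, each type being instantiated by the previous elements. We use the same letter for a closed telescope $\Delta$ and for its context, so that its tuples in $\Gamma$ are the substitutions $\Gamma\to\Delta$. An \emph{operation} of arity $\Delta$ and type $T$ is an element $c$ of $\Elem(\Delta,T)$, and we write $c(\delta):T(\delta)$ for its instance at a tuple $\delta$.

\subsection{Declarations}

A \emph{signature} is a finite, or computable infinite, sequence of declarations. Each declaration adds operations and equations to the notion of model. Its \emph{data} are taken from the initial model of the \emph{earlier} declarations. There are five kinds.

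\medskip\noindent\emph{Constants.} Given $\Delta$ and $T$, we add $c(\delta):T(\delta)$, with no equation.

\medskip\noindent\emph{Matching operations.} The data are $\Delta$ and $T$, a telescope $\Delta_0$, substitutions $\sigma:\Delta_0\to\Delta$ and $\pi:\Delta\to\Delta_0$ with $\pi\sigma=\id$, and $u\in\Elem(\Delta_0,T\sigma)$. We add $c(\delta):T(\delta)$ and the equation
$$c(\sigma\delta_0)=u(\delta_0).$$
Equivalently, $c(\delta)=u(\pi\delta)$ whenever $\delta=\sigma\pi\delta$.

\medskip\noindent\emph{Structures.} The data are a non-propositional sort $s$, a telescope $\Theta$, and a telescope $\Phi$ over $\Theta$ whose types have sorts of level at most $|s|$. We add $S(\theta):s$, a constructor $\mk(\theta,\varphi):S(\theta)$, and projections $\pr_l(\theta,x)$ forming a tuple $\pr(\theta,x)$ of $\Phi(\theta)$, with
$$\pr(\theta,\mk(\theta,\varphi))=\varphi\qquad\qquad \mk(\theta,\pr(\theta,x))=x.$$

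\noindent\emph{Inductive families}, following \cite{Dyb94}. The data are a non-propositional sort $s$, a telescope $\Theta$ of parameters and a telescope $I$ of indices over $\Theta$. For finitely many $j$ we have a telescope $\Phi_j$ over $\Theta$ and a tuple $\iota_j(\theta,\varphi)$ of $I(\theta)$. For each $j$ and finitely many $l$ we have a telescope $\Xi_{jl}$ over $\Theta.\Phi_j$ and a tuple $\iota_{jl}(\theta,\varphi,\xi)$ of $I(\theta)$. The types in $\Phi_j$ and $\Xi_{jl}$ have sorts of level at most $|s|$. Omitting the arguments of $\iota_j$ and $\iota_{jl}$, we add $D(\theta,i):s$ and constructors
$$\con_j(\theta,\varphi,f):D(\theta,\iota_j),\qquad\text{where } f_l:\Pi(\xi:\Xi_{jl}(\theta,\varphi))\,D(\theta,\iota_{jl}).$$

\noindent\emph{Recursive definitions.} The data are an earlier inductive family $D$, a telescope $\Delta$ over $\Theta$, a type $T(\theta,\delta,i,x)$ for $x:D(\theta,i)$, and elements
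$$u_j(\theta,\delta,\varphi,f,h):T(\theta,\delta,\iota_j,\con_j(\theta,\varphi,f)),\qquad\text{where } h_l:\Pi(\xi)\,T(\theta,\delta,\iota_{jl},f_l\,\xi).$$
We add $g(\theta,\delta,i,x):T(\theta,\delta,i,x)$ and the equations
$$g(\theta,\delta,\iota_j,\con_j(\theta,\varphi,f))=u_j(\theta,\delta,\varphi,f,h)\qquad\text{with } h_l=\lambda\xi.\,g(\theta,\delta,\iota_{jl},f_l\,\xi).$$

\medskip

We fix a system of sorts and a signature. Reading $\Elem(\Gamma,s)=\Type_s(\Gamma)$ as a bijection, models are those of a computable partial Horn theory. By \cite{PV07} such a theory has an initial model $M_0$, made of the provably defined closed terms modulo provable equality. We take $M_0$ as the definition of the type theory, so that \emph{conversion} is equality in $M_0$. Equality and membership in $\Type_s$ are semi-decidable.

\subsection{Examples}\label{examples}

For equality on types of sort $s$, we declare constants $\Eq(A,a,b)$, of a propositional sort, and $\refl(A,a):\Eq(A,a,a)$. Elimination into a sort $s'$ is the operation
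$$\tr(A,a,C,w,b,e):C\,b\,e,$$
where $C:\Pi(b:A)(e:\Eq(A,a,b))\,s'$ and $w:C\,a\,\refl(A,a)$. It is a matching operation: $\sigma$ sets $b:=a$ and $e:=\refl(A,a)$, $\pi$ forgets $b$ and $e$, and $u=w$. By proof irrelevance, $\delta=\sigma\pi\delta$ holds exactly when $a=b$. This is Werner's rule. Girard's operator $J(A,B,x):B$, with $J(A,A,x)=x$, is another matching operation.

Consider now the constructions of Lean \cite{Car19}, over the sorts (b), with one declaration for each universe instance. In a non-propositional sort, the recursor of an inductive family is a recursive definition in which $\Delta$ lists the motive and the minor premises. A quotient is an inductive family with one constructor, for which we declare the lifting operation and not the recursor. Axioms are constants. So are inductive propositions, their constructors, and their eliminators into propositions, because the computation rules follow from proof irrelevance. The large eliminator of a proposition with no constructor is also a constant.

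There remains large elimination for a non-recursive proposition $P(\theta,i)$ with one constructor $\con(\theta,\varphi):P(\theta,\iota(\theta,\varphi))$, where each field is a proof or a component of $\iota$. Here $\sigma$ instantiates $(i,e)$, for $e:P(\theta,i)$, by $(\iota(\theta,\varphi),\con(\theta,\varphi))$. The retraction $\pi$ recovers the fields from $(\theta,i,e)$ one after the other. Let $A$ be the type of the next field, instantiated by those already recovered.
\begin{itemize}
\item If $A$ is a proposition, elimination into propositions gives an element of it.
\item Otherwise the field is an index, of some type $A'$ which coincides with $A$ on the constructor. (So $A$ and $A'$ have the same sort, by Theorem \ref{main} for the earlier declarations.) Elimination into propositions proves that $A'$ and $A$ are equal, and we transport the index along this proof.
\end{itemize}
Proof irrelevance and Werner's rule give $\pi\sigma=\id$. Lifting from the quotient of a proposition is handled as in the first case. The large eliminator for accessibility is \emph{not} a matching operation, since it occurs on the right of its own equation.

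\section{Normal forms}

\subsection{Weakenings}

From now on $X,Y,Z$ are closed telescopes of $M_0$. Every context of $M_0$ comes from one. A \emph{weakening} $\alpha:Y\to X$ presents $Y$ as the result of inserting types in $X$. These are the morphisms of the category of telescopes in \cite{Coq23}. A weakening determines a substitution, and also an injective renaming of de Bruijn indices.

\subsection{Expressions}

\emph{Expressions} are given by the grammar
$$e::=v_j\mid s\mid \El_s\,e\mid \Pi\,e\,e\mid \lambda\,e\,e\,e\mid \app\,e\,e\,e\,e\mid c(e,\dots,e)\mid 0,$$
where $c$ is any declared operation. We define inductively three sets of expressions $\NType(X)$, $\Neut(X,A)$ and $\Norm(X,A)$. Each member $e$ has a \emph{value} $\ev e$, which lies in $\Type(X)$ for the first set and in $\Elem(X,A)$ for the other two. It is obtained by applying the corresponding operations of $M_0$, with $\ev{\El_s\,k}=\ev k$. A \emph{normal tuple} $\vec n$ of a telescope is a list of normal expressions whose values form a tuple. Below, $K\in\NType(X)$ and $L\in\NType(X.\ev K)$.

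The \emph{normal types}, each with a sort, are:
\begin{enumerate}
\item[(T1)] $s$, of sort $s^+$;
\item[(T2)] $\El_s\,k$ for $k\in\Neut(X,s)$, of sort $s$;
\item[(T3)] $\Pi\,K\,L$, of sort $\sort(K)\star\sort(L)$;
\item[(T4)] $S(\vec n)$ and $D(\vec n)$ for $\vec n$ normal, of the declared sort.
\end{enumerate}
Thus $\ev K\in\Type_{\sort(K)}(X)$. We call $K$ propositional if its sort is, and the level of $K$ is that of its sort.

The \emph{neutral} expressions, each at its evident type, are:
\begin{enumerate}
\item[(E1)] the variables of $X$;
\item[(E2)] $\app\,K\,L\,k\,n$ for $k\in\Neut(X,\Pi\ev K\ev L)$ and $n\in\Norm(X,\ev K)$;
\item[(E3)] $c(\vec n)$ for a constant $c$ and $\vec n$ normal;
\item[(E4)] $c(\vec n)$ for a matching operation $c$ and $\vec n$ normal, provided that there is a normal tuple $\vec n'$ with $\ev{\vec n'}=\sigma\pi\ev{\vec n}$ and $\vec n'\neq\vec n$ \emph{as lists of expressions};
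\item[(E5)] $\pr_l(\vec n,k)$ and $g(\vec n,k)$ for $\vec n$ normal and $k$ neutral.
\end{enumerate}

The \emph{normal} expressions are:
\begin{enumerate}
\item[(N1)] $0\in\Norm(X,A)$ if $A$ is a proposition with an element, which is the value of $0$;
\item[(N2)] $K\in\Norm(X,s)$ if $\sort(K)\preceq s$;
\item[(N3)] $\lambda\,K\,L\,n\in\Norm(X,\Pi\ev K\ev L)$ if $n\in\Norm(X.\ev K,\ev L)$ and $L$ is not propositional;
\item[(N4)] $\mk(\vec n)$ and $\con_j(\vec n)$ for $\vec n$ normal;
\item[(N5)] $k\in\Norm(X,A)$ if $k\in\Neut(X,A)$, and $A$ is either some $D(\theta,i)$ or the value of some $k'\in\Neut(X,s)$ with $s$ not propositional.
\end{enumerate}

The condition in (E4) is positive and semi-decidable. It does not mention non-convertibility.

\begin{lem}\label{syntax}
Given $X$, a normal type determines its value, a neutral expression determines its type and value, and a member of $\Norm(X,A)$ determines its value in $\Elem(X,A)$. The three families are closed under weakening, which preserves sorts and commutes with values.
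\end{lem}

\begin{proof}
The first part is by induction on the expression. The head symbol determines the clause, and the annotations or the arity determine the context and type at which each subexpression is read. For $0$ we use proof irrelevance. The second part is by induction on derivations. In (E4), the condition $\vec n'\ne\vec n$ is preserved because the renaming is injective.
\end{proof}

\section{The separation model}

\subsection{Semantic types}

Let $\EE$ be the set of functions from $\mathbb N$ to expressions. We think of $\kappa(m)$ as the reading of $\kappa\in\EE$ in a context of length $m$. The symbols of the grammar act pointwise on $\EE$. We define $x_j\in\EE$ by $x_j(m)=v_{m-j-1}$ for $m>j$, and $x_j(m)=v_0$ otherwise. For $G:\EE\to\EE$ we define $\bind G\in\EE$ by
$$\bind G(m)=G(x_m)(m+1).$$

A \emph{semantic type} $T$ consists of a set, called its carrier and also written $T$, an element $\nm(T)\in\EE$, and two functions
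$$\qq_T:T\to\EE\qquad\qquad \rr_T:\EE\to T.$$
No equation is required. Note that carriers are non-empty. The type is \emph{trivial} if its carrier is $\{*\}$ and $\qq_T(*)=0$. We write $\Triv(\kappa)$ for the trivial type with name $\kappa$.

If $s$ is propositional, let $\TT_s$ be the set of trivial types. Otherwise let $\TT_s$ be the set of semantic types with carrier in $\VV_{|s|}$. Then $\TT_s\in\VV_{|s^+|}$, and $\TT_s\subseteq\TT_{s'}$ if $s\preceq s'$.

A context of the model is a set in $\VV_\omega$, and a substitution is a function. A type of sort $s$ over $\Gamma$ is a function $\Gamma\to\TT_s$, and an element is a section of the carriers. Proof irrelevance holds. All operations will be defined pointwise, so they commute with substitution. For a tuple $\delta$ of a telescope, $\qq\delta$ is the list obtained by quoting each component at its type.

\subsection{Sorts and products}

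The sort $s$ has carrier $\TT_s$, name $s$, and $\qq(T)=\nm(T)$. If $s$ is propositional, $\rr(\kappa)=\Triv(\El_s\,\kappa)$. Otherwise $\rr(\kappa)$ has carrier $\EE$, name $\El_s\,\kappa$, and the identity as quote and reflect functions.

Let $T$ be a semantic type and $F(a)$, for $a\in T$, a family of semantic types. Put
$$K=\nm(T)\qquad\qquad L=\bind{\kappa\mapsto\nm(F(\rr_T\kappa))}.$$
If every $F(a)$ is trivial, the product is $\Triv(\Pi\,K\,L)$, and abstraction and application return $*$. Otherwise the product has name $\Pi\,K\,L$, carrier $\prod_{a\in T}F(a)$, the usual abstraction and application, and
$$\qq(f)=\lambda\,K\,L\,\bind{\kappa\mapsto\qq_{F(\rr_T\kappa)}(f(\rr_T\kappa))}\qquad
\rr(\kappa)(a)=\rr_{F(a)}(\app\,K\,L\,\kappa\,(\qq_Ta)).$$
The $\beta$ and $\eta$ laws hold in both cases. If $T\in\TT_s$ and all $F(a)\in\TT_{s'}$, then the product is in $\TT_{s\star s'}$.

\subsection{Declarations}

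We interpret the declarations in order. The data of each one are interpreted by initiality.

A constant is interpreted by $c(\delta)=\rr_{T(\delta)}(c(\qq\delta))$. A matching operation is interpreted by
\begin{equation}\label{match}
c(\delta)=\begin{cases}u(\pi\delta)&\text{if }\delta=\sigma\pi\delta,\\ \rr_{T(\delta)}(c(\qq\delta))&\text{otherwise.}\end{cases}
\end{equation}
This is the key definition. The test is an equality of \emph{sets}, so in the first case $u(\pi\delta)$ does belong to $T(\sigma\pi\delta)=T(\delta)$. The equation $c(\sigma\delta_0)=u(\delta_0)$ holds since $\pi\sigma=\id$.

The carrier of $S(\theta)$ is the set of tuples of $\Phi(\theta)$, with the evident constructor and projections. Its name is $S(\qq\theta)$, and $\qq(\varphi)=\mk(\qq(\theta,\varphi))$. The components of $\rr(\kappa)$ are defined in order, the $l$th being the reflection of $\pr_l(\qq\theta,\kappa)$ at its type.

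For an inductive family, fix $\theta$. Consider the well-founded trees with leaves $\leaf(\kappa)$, for $\kappa\in\EE$, and nodes $(j,\varphi,f)$, where $\varphi$ is a tuple of $\Phi_j(\theta)$ and $f_l$ maps the tuples of $\Xi_{jl}(\theta,\varphi)$ to trees. They form a set in $\VV_{|s|}$. The carriers $D(\theta,i)$ are the least subsets which contain all leaves, and such that $(j,\varphi,f)\in D(\theta,\iota_j)$ whenever all $f_l(\xi)\in D(\theta,\iota_{jl})$. The name of $D(\theta,i)$ is $D(\qq(\theta,i))$, and
$$\rr(\kappa)=\leaf(\kappa)\qquad \qq(\leaf(\kappa))=\kappa\qquad \qq(j,\varphi,f)=\con_j(\qq(\theta,\varphi,f)).$$
This defines $\qq$ by recursion on trees. Indeed $D(\theta,i)$ has more than one element, so the type of $f_l$ is, up to currying, a full set of functions, and quoting $f_l$ calls the quote function of $D$ only on values of $f_l$. We put $\con_j(\theta,\varphi,f)=(j,\varphi,f)$.

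A recursive definition is interpreted by recursion on trees. On nodes we use its equations. On leaves we put $g(\theta,\delta,i,\leaf(\kappa))=\rr(g(\qq(\theta,\delta,i),\kappa))$, reflecting at the type $T(\theta,\delta,i,\leaf(\kappa))$.

\subsection{Uniqueness of normal forms}

We now have a model, and so an interpretation of $M_0$. Each $X$ has a \emph{generic} tuple $\rho_X$ in this model. It is empty if $X$ is, and
$$\rho_{X.A}=(\rho_X,\rr_{\sem A}(x_m)),$$
where $m$ is the length of $X$ and $\sem A$ is the interpretation of $A$ at $\rho_X$. We write $\sem e$ for the interpretation of $\ev e$ at $\rho_X$.

\begin{lem}\label{sep}
Let $X$ have length $m$.
\begin{enumerate}
\item If $K\in\NType(X)$ then $\nm\sem K(m)=K$. If $K$ is not propositional then $\sem K$ is not trivial.
\item If $k\in\Neut(X,A)$ then $\sem k=\rr_{\sem A}(\kappa)$ for some $\kappa$ with $\kappa(m)=k$.
\item If $n\in\Norm(X,A)$ then $\qq_{\sem A}\sem n(m)=n$.
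\end{enumerate}
\end{lem}

\begin{proof}
We use simultaneous induction on derivations. For a normal tuple, (3) gives $(\qq\sem{\vec n})(m)=\vec n$.

Cases (T1), (T2) and (T4) follow from the definitions of the names and the induction hypothesis. When the sort is not propositional, the carrier has several elements or the quote function produces $\mk$, so the type is not trivial. In (T3), the family $F$ satisfies $F(\rr_{\sem K}x_m)=\sem L$, the latter being taken at $\rho_{X.\ev K}$. The hypothesis for $K$ at $m$ and for $L$ at $m+1$ gives the name. If $L$ is not propositional, this member of $F$ is not trivial. The product is then given by the second case of its definition, and it is not trivial since its quote function produces $\lambda$.

In (E1), we have $\sem{v_j}=\rr(x_{m-j-1})$ and $x_{m-j-1}(m)=v_j$. In (E2), if the product is trivial then so is the type of the result, and any $\kappa$ with the required value at $m$ will do. Otherwise we use the formula for $\rr(\kappa)(a)$, together with the computation just made for (T3). Case (E3) holds by definition. In (E5), the last argument is interpreted by some $\rr(\kappa)$, and the claim is the definition of $\rr$ for structures, or of $g$ on leaves.

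In (E4), we have
$$(\qq\sem{\vec n})(m)=\vec n\ne\vec n'=(\qq\sem{\vec n'})(m).$$
Hence $\sem{\vec n}\neq\sem{\vec n'}=\sigma\pi\sem{\vec n}$, and the second case of \eqref{match} applies. We take $\kappa=c(\qq\sem{\vec n})$.

In (N1), $\sem A$ is trivial. Case (N2) follows from (1). In (N3), the product is not trivial, as in (T3), and its quote function returns at $m$ the expression $\lambda\,K\,L\,(\qq\sem n(m+1))$, which is $\lambda\,K\,L\,n$. Case (N4) holds by definition. In (N5), $\sem A$ is an inductive type or, by (2) for $k'$, a type with identity quote and reflect functions. In both cases $\qq(\rr(\kappa))=\kappa$, and we conclude by (2) for $k$.
\end{proof}

\begin{cor}\label{unique}
The value maps $\NType(X)\to\Type(X)$ and $\Norm(X,A)\to\Elem(X,A)$ are injective. A normal type whose value is a proposition is propositional.
\end{cor}

\begin{proof}
Lemma \ref{sep} recovers an expression from the interpretation of its value. Propositions are interpreted by trivial types.
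\end{proof}

We call a type or element \emph{normalizable} if it is in the image of these maps, and we write $\nf(A)$ or $\nf(a)$ for its normal form. An element is \emph{neutral} if it is the value of a neutral expression. By Lemma \ref{syntax}, these notions are preserved by weakening, and $\nf(A\alpha)=\nf(A)\alpha$.

\section{The computability model}

\subsection{Computable types}

Consider a partial function $\CC$ assigning to some pairs $(X,A)$ a subset $\CC(X,A)$ of $\Elem(X,A)$. Relative to $\CC$, the type $A$ is \emph{computable} if $\CC(X,A)$ is defined, and its computable elements are the members of this set. A tuple is computable if its components are. A telescope $A_1,\dots,A_r$ over $X$ is computable if, for every $\alpha:Y\to X$ and every $l$, the type $A_l(\alpha,a_1,\dots,a_{l-1})$ is computable whenever the tuple $(a_1,\dots,a_{l-1})$ is.

The following clauses extend $\CC$ to a normalizable type $A$ over $X$, according to its normal form.
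\begin{enumerate}
\item[(C0)] If $\nf(A)$ has level $0$, or is $\El_s\,k$ with $s$ propositional, all elements are computable.
\item[(C1)] If $\nf(A)=\El_s\,k$ with $s$ not propositional, the computable elements are the neutral ones.
\item[(C2)] Suppose $\nf(A)=\Pi\,K\,L$ has positive level and the telescope $\ev K,\ev L$ is computable. Then $f$ is computable if $f\alpha\,a$ is computable for all weakenings $\alpha$ and all computable $a$.
\item[(C3)] Suppose $\nf(A)=S(\vec n)$, with $\theta=\ev{\vec n}$, and $\Phi(\theta)$ is computable. Then $x$ is computable if $\pr(\theta,x)$ is.
\item[(C4)] Suppose $\nf(A)=D(\vec n)$, with $(\theta,i)=\ev{\vec n}$, and all the telescopes $\Phi_j(\theta)$ and $(\Phi_j.\Xi_{jl})(\theta)$ are computable. Then $\CC(X,A)=P(X,\theta,i)$, defined next.
\end{enumerate}
The sets $P(Y,\theta',i')\subseteq\Elem(Y,D(\theta',i'))$ are defined inductively, for all weakenings $(Y,\theta')$ of $(X,\theta)$ and all $i'$. They contain the neutral elements. Moreover $\con_j(\theta',\varphi,f)$ is in $P(Y,\theta',\iota_j)$ if it is normalizable, $\varphi$ is computable, and
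$$f_l\beta\,\xi\in P(Z,\theta'\beta,\iota_{jl}(\theta'\beta,\varphi\beta,\xi))$$
for all $l$, all $\beta:Z\to Y$ and all $\xi$ such that $(\varphi\beta,\xi)$ is computable. These rules refer only to weakenings of $(Y,\theta')$, so the set $P(Y,\theta',i')$ does not depend on $(X,\theta)$.

By Corollary \ref{unique}, at most one clause applies to $A$, and it applies in only one way. A clause reads only values of $\CC$ which its hypothesis guarantees to be defined. So if it applies, it still applies, with the same result, in any extension of $\CC$. We can therefore \emph{close} $\CC$ under the clauses by transfinite iteration, adding at each step all pairs to which a clause applies.

Let $\CC_0$ be the closure of the empty function. Once $\CC_d$ is defined, and for $|s|=d$, we call a type \emph{$s$-computable} if it is in the domain of $\CC_d$ and its normal form has a sort $\preceq s$. We obtain $\CC_{d+1}$ by applying the following clause to all $X$ and all sorts $s$ of level $d$, and closing again.
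\begin{enumerate}
\item[(C5)] The computable elements of $s$ are the $s$-computable types.
\end{enumerate}
From now on $\CC$ is the union of the $\CC_d$. The \emph{stage} of a computable type is the ordinal step, in this whole construction, at which it enters the domain.

\begin{lem}\label{comp}
Let $A$ be a computable type over $X$.
\begin{enumerate}
\item For $\alpha:Y\to X$, the type $A\alpha$ is computable, with stage at most that of $A$. If $a$ is a computable element of $A$, then $a\alpha$ is computable.
\item Neutral elements of $A$ are computable, and computable elements of $A$ are normalizable.
\item If $A$ is a proposition, all its elements are computable.
\end{enumerate}
\end{lem}

\begin{proof}
Weakenings compose and $\nf(A\alpha)=\nf(A)\alpha$. So whenever a clause applies to $A$, it also applies to $A\alpha$. This proves the claim about types. The rest is by induction on the stage.

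(1) This is immediate for (C0), (C1) and (C2). For (C3) we use the induction hypothesis on the types of the fields, and for (C4) we combine it with an induction on $P$. For (C5) it is the claim about types.

(2) For (C0), (C1) and (C4), use (N1), (N5) and the definition of $P$. For (C5), a neutral element $\ev k$ has normal form $\El_s\,k$ as a type, so it is in the domain of $\CC_0$ and is $s$-computable. An $s$-computable type is a normalizable element of $s$ by (N2).

For (C2), let $f$ be neutral and $a$ computable. Then $a$ is normalizable, so $f\alpha\,a$ is neutral by (E2), hence computable. Next let $f$ be computable. If $L$ is propositional, (N1) applies. Otherwise, $v_0$ is computable over $X.\ev K$, so $f\pp\,v_0$ is computable and has a normal form $n$. By the $\eta$ law, $\lambda\,K\,L\,n$ has value $f$.

For (C3), the projections of a neutral element are neutral by (E5), so they are computable, one after the other. If $x$ is computable then $\pr(\theta,x)$ is normalizable, and so is $x=\mk(\theta,\pr(\theta,x))$.

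(3) By Corollary \ref{unique}, $\nf(A)$ is propositional. So the clause is (C0), or (C2) with $L$ propositional. In the latter case all instances of $\ev L$ are propositions, and the induction hypothesis applies.
\end{proof}

\begin{lem}\label{prod}
Let $A$ be $s$-computable, and let $B(\alpha,a)$ be $s'$-computable for all weakenings $\alpha$ and all computable $a$. Then $\Pi\,A\,B$ is $(s\star s')$-computable. An element $f$ of it is computable if and only if $f\alpha\,a$ is computable for all such $\alpha$ and $a$.
\end{lem}

\begin{proof}
The variable $v_0$ is computable over $X.A$, so $B=B(\pp,v_0)$ is $s'$-computable. Hence $\Pi\,A\,B$ has normal form $\Pi\,\nf(A)\,\nf(B)$, whose sort is $\preceq s\star s'$.

If this normal form has positive level, then $|s\star s'|=\max(|s|,|s'|)$, and (C2) applies in $\CC_{|s\star s'|}$. If it has level $0$, then (C0) applies and every $f$ is computable. In that case $\nf(B)$ has level $0$, so each $B(\alpha,a)$ is a proposition, and every $f\alpha\,a$ is computable by Lemma \ref{comp}(3).
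\end{proof}

\subsection{The model}

A context of $M^*$ is a context $\Gamma$ of $M_0$ together with a family of substitutions $X\to\Gamma$, called computable, which is closed under weakening. The rest of $M^*$ consists of subsets of $M_0$:
\begin{itemize}
\item a substitution is in $M^*$ if it preserves computable substitutions;
\item a type $A\in\Type_s(\Gamma)$ is in $\Type^*_s$ if $A\rho$ is $s$-computable for all computable $\rho$, and $\Type^*$ is the union of the $\Type^*_s$;
\item an element $a$ is in $M^*$ if $a\rho$ is computable for all computable $\rho$.
\end{itemize}
All substitutions into the empty context are computable, and $(\rho,a):X\to\Gamma.A$ is computable if $\rho$ and $a$ are. Thus the computable substitutions into a telescope are its computable tuples.

\begin{lem}\label{model}
With the operations of $M_0$, this defines a model $M^*$, and the projection $M^*\to M_0$ is a morphism.
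\end{lem}

\begin{proof}
The equations are inherited from $M_0$, so we only have to check closure under the operations. For the category with families this follows from Lemma \ref{comp}(1). For sorts it follows from (C5), since $s$ is $s^+$-computable and $s$-computable types are $s'$-computable when $s\preceq s'$. For products, abstraction and application it follows from Lemma \ref{prod} and the $\beta$ law.

We treat the declarations by induction. Suppose $M^*$ is a model of the earlier ones. By initiality, the data of the next declaration lie in $M^*$, so they send computable tuples to computable types and elements. We show that the new operations do the same. We use Lemma \ref{comp}(2) throughout.

For a constant, if $\delta$ is computable then it is normalizable. So $c(\delta)$ is neutral, hence computable.

For a matching operation, let $\delta$ be computable. Then $\pi\delta$ and $\sigma\pi\delta$ are computable. If $\delta=\sigma\pi\delta$ in $M_0$, then $c(\delta)=u(\pi\delta)$, which is a computable element of $T(\sigma\pi\delta)$. This is the \emph{same} type as $T(\delta)$, and so has the same computable elements. Otherwise $\delta$ and $\sigma\pi\delta$ have normal forms, which differ by Lemma \ref{syntax}. Then $c(\delta)$ is neutral by (E4), hence computable.

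For a structure of sort $s$, let $\theta$ be computable. Then $S(\theta)$ has a normal form (T4). The telescope $\Phi(\theta)$ is computable in $\CC_{|s|}$, by the bound on the levels of its types. So $S(\theta)$ is $s$-computable by (C3), and this clause also handles $\mk$ and the projections.

In the same way, if $(\theta,i)$ is computable then $D(\theta,i)$ is $s$-computable, and its set of computable elements is $P(X,\theta,i)$. Let $(\theta,\varphi,f)$ be computable. Then $\con_j(\theta,\varphi,f)$ is normalizable by (N4). By Lemma \ref{prod}, computability of $f$ is exactly the last premise of the rule for $P$. So $\con_j(\theta,\varphi,f)$ is computable.

For a recursive definition, we show by induction on $x\in P(Y,\theta,i)$ that $g(\theta,\delta,i,x)$ is computable whenever $(\theta,\delta,i)$ is. If $x$ is neutral then so is $g(\theta,\delta,i,x)$, by (E5). If $x=\con_j(\theta,\varphi,f)$, then $\varphi$ and $f$ are computable. For each weakening $\beta$ and computable $\xi$, the tuple $\iota_{jl}(\theta\beta,\varphi\beta,\xi)$ is computable, so the induction hypothesis applies to $f_l\beta\,\xi$. By Lemma \ref{prod}, each $h_l=\lambda\xi.\,g(\theta,\delta,\iota_{jl},f_l\,\xi)$ is computable. Hence so is $u_j(\theta,\delta,\varphi,f,h)$, which equals $g(\theta,\delta,i,x)$.
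\end{proof}

\section{Applications of the two models}

\subsection{Normalization}

Since $M_0$ is initial, the projection $M^*\to M_0$ has a section. The identity of $X$ is a computable tuple, by induction on $X$: the identity of $X.A$ is $(\pp,v_0)$, where $\pp$ is computable by Lemma \ref{comp}(1) and $v_0$ by Lemma \ref{comp}(2). Evaluating the section at the identity, we find that
\begin{equation}\label{all}
\text{all types and elements of $M_0$ are computable,}
\end{equation}
and that every type in $\Type_s(X)$ is $s$-computable.

\begin{thm}\label{main}
For every system of sorts and every signature, the value maps
$$\NType(X)\to\Type(X)\qquad\qquad\Norm(X,A)\to\Elem(X,A)$$
are bijections, and their inverses $\nf$ are computable functions. A type $A$ is in $\Type_s(X)$ if and only if $\sort(\nf(A))\preceq s$.
\end{thm}

\begin{proof}
The maps are injective by Corollary \ref{unique}. They are surjective by \eqref{all} and Lemma \ref{comp}(2). The last claim holds because types in $\Type_s(X)$ are $s$-computable.

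All side conditions in the definition of normal forms are semi-decidable. So we can enumerate the normal expressions together with representatives of their values. To compute $\nf(a)$, we search for one whose value is provably equal to $a$. The search terminates by surjectivity. Types are treated in the same way.
\end{proof}

With the sorts (a) and the empty signature, this gives back the normalization theorem of \cite{Coq23}.

\begin{cor}\label{dec}
Conversion is decidable. The type formers $\Pi$, $S$, $D$ and the sorts are injective and have disjoint images. Weakening is injective on types and on elements.
\end{cor}

\begin{proof}
We compare normal forms. We have $\nf(\Pi\,A\,B)=\Pi\,\nf(A)\,\nf(B)$, and likewise for the other type formers. Finally $\nf(a\alpha)=\nf(a)\alpha$, and renaming is injective.
\end{proof}

\subsection{Type checking}

Suppose the sorts are non-cumulative, so that each type has exactly one sort. \emph{Terms} are written as in a proof assistant, with explicit proofs:
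$$t::=v_j\mid s\mid\Pi\,t\,t\mid\lambda\,t\,t\mid t\,t\mid c(t,\dots,t).$$
The sets $\Term(X,A)$, and the values $\ev t\in\Elem(X,A)$, are defined by the usual typing rules. For instance, if $t\in\Term(X,\Pi\,A\,B)$ and $a\in\Term(X,A)$, then $t\,a\in\Term(X,B(\id,\ev a))$. The conversion rule is built in, as types are taken in $M_0$. By induction on $t$ and Corollary \ref{dec}, a term has at most one type and one value over $X$.

\begin{cor}\label{check}
It is decidable whether $t\in\Term(X,A)$.
\end{cor}

\begin{proof}
We compute the type and value of $t$, or fail, by recursion on $t$. We need to compare types, to recognize sorts, and to recognize products and find their components. All this can be read off normal forms.
\end{proof}

For cumulative sorts one annotates abstractions and applications with domain and codomain and adds subsumption between sorts, as in \cite{Coq23}. The same recursion then computes the type of a term, or its least sort, so type checking is again decidable. Corollaries \ref{dec} and \ref{check} apply to all the constructions of Section \ref{examples}, and they answer the second question of \cite{AC20}.

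\subsection{Strong normalization}

The sorts are still non-cumulative. We assume that the data of each declaration are given by terms containing only earlier operations, and we write $t[\vec a]$ for substitution in terms. The reduction rules are
\begin{align*}
(\lambda\,K\,b)\,a&\to b[a]\\
\pr_l(\vec\theta,\mk(\vec\theta',\vec\varphi))&\to\varphi_l\\
g(\vec\theta,\vec\delta,\vec\imath,\con_j(\vec\theta',\vec\varphi,\vec f))&\to u_j[\vec\theta,\vec\delta,\vec\varphi,\vec f,\vec h]\\
c(\vec t)&\to u[\pi[\vec t]]\qquad\text{if }\ev{\vec t}=\sigma\pi\ev{\vec t},
\end{align*}
where $h_l$ is the term $\lambda\vec\xi.\,g(\vec\theta,\vec\delta,\iota_{jl}[\vec\theta,\vec\varphi,\vec\xi],f_l\,\vec\xi)$. For $\tr$, the last rule is Werner's reduction.

A typed term is \emph{frozen} if the sort of its type has level $0$. Reduction may take place anywhere, except at or inside a frozen subterm. So with the sorts (b) we reduce everything except proofs, and with predicative sorts we reduce everything.

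We use three facts.
\begin{itemize}
\item Reduction preserves types and values, by the injectivity of $\Pi$, $S$ and $D$.
\item If $t\to t'$ then $t[\vec a]\to t'[\vec a]$, since substitution preserves sorts and equalities.
\item The one-step reducts of $t\alpha$ are the $t'\alpha$ with $t\to t'$. For the last rule, this holds because weakening is injective.
\end{itemize}

We now apply the method of Tait and Girard \cite{GLT89}. By \eqref{all} every type has a stage, and in (C2), (C3) and (C4) \emph{all} instances of the component types have earlier stages. So we can define the set $\Red(X,A)\subseteq\Term(X,A)$ of \emph{reducible} terms by induction on the stage, according to the clause for $A$.
\begin{itemize}
\item For (C0), (C1) and (C5), the reducible terms are the strongly normalizing ones. In particular, frozen terms are reducible.
\item For (C2), $t$ is reducible if $t\alpha\,a$ is, for all $\alpha$ and all reducible $a$.
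\item For (C3) and (C4), reducibility is defined inductively, for all weakenings and indices at once. A term $t$ is reducible if all its one-step reducts are and the following holds. If $t=\mk(\vec\theta,\vec\varphi)$, then $\vec\varphi$ is reducible. If $t=\con_j(\vec\theta,\vec\varphi,\vec f)$, then $\vec\varphi$ is reducible, and so is $f_l\beta\,\vec\xi$ for all $l$, all $\beta$ and all reducible $\vec\xi$.
\end{itemize}
An \emph{introduction} is a term with head $\lambda$, $\mk$ or $\con_j$.

\begin{lem}\label{cand}
\begin{enumerate}
\item Reducible terms are strongly normalizing, and are closed under reduction and weakening.
\item A term which is not an introduction is reducible if all its one-step reducts are. In particular, variables are reducible.
\item If $K$ is strongly normalizing and $b[\alpha,a]$ is reducible for all $\alpha$ and all reducible $a$, then $\lambda\,K\,b$ is reducible.
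\end{enumerate}
\end{lem}

\begin{proof}
We prove (1) and (2) by induction on the stage. They are clear for (C0), (C1) and (C5). For (C3) and (C4), part (2) and closure under reduction hold by definition. Strong normalization and closure under weakening follow by induction on the derivation of reducibility, using the induction hypothesis for the types of the fields.

For (C2), the applications $t\alpha\,a$ are not frozen. If $t$ is reducible then $t\pp\,v_0$ is reducible, so it is strongly normalizing, and so is $t$. Closure under reduction follows from the same property of the codomain, and closure under weakening is clear. For (2), we show that $t\alpha\,a$ is reducible by induction on the strong normalization of $a$. It is not an introduction, and its reducts are $t'\alpha\,a$ and $t\alpha\,a'$ with $t\to t'$ or $a\to a'$.

For (3), we may assume that $\lambda\,K\,b$ is not frozen. Taking $\alpha=\pp$ and $a=v_0$ shows that $b$ is strongly normalizing. The hypotheses are preserved by weakening and by reduction of $K$ or $b$. By (2) and induction on the strong normalization of $K$, $b$ and $a$, the term $(\lambda\,K\,b)\,a$ is reducible for all reducible $a$. The same then holds after any weakening.
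\end{proof}

\begin{thm}\label{sn}
For non-cumulative sorts, every typed term is strongly normalizing when no reduction is made in frozen subterms. If the sorts are also predicative, every typed term is strongly normalizing for unrestricted reduction, including Werner's rule and reduction inside proofs.
\end{thm}

\begin{proof}
We show that $t[\vec a]$ is reducible for every typed term $t$ and every reducible tuple $\vec a$ of its context. The theorem follows by taking the tuple of variables. We use induction on the last declaration that occurs in $t$, and then on $t$. We may assume that $t$ is not frozen.

Variables, sorts and applications are immediate. Abstractions are handled by Lemma \ref{cand}(3). For $\Pi\,K\,L$, the induction hypothesis, with $\vec a$ weakened and extended by $v_0$ in the case of $L$, shows that both components are strongly normalizing after substitution.

It remains to show that a declared operation applied to a reducible tuple is reducible, knowing the claim for the data of its declaration. We use induction on the strong normalization of the arguments, which takes care of the reducts obtained by reducing an argument. By Lemma \ref{cand}(2), this suffices for constants, $S$ and $D$. For $\mk$ and $\con_j$, the additional condition follows from the reducibility of the arguments. A matching operation may have one more reduct, $u[\pi[\vec t]]$, and it is reducible because $\pi$ and $u$ are data.

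For $\pr_l$ and $g$, we use an outer induction on the derivation of reducibility of the last argument, for all choices of the other arguments. A root reduct of a projection is a reducible field. For a root reduct of $g$, the last argument is $\con_j(\vec\theta',\vec\varphi,\vec f)$, with $\vec\varphi$ and $\vec f$ reducible. Let $\beta$ be a weakening and $\vec\xi$ reducible. The tuple $\iota_{jl}[\vec\theta\beta,\vec\varphi\beta,\vec\xi]$ is reducible because $\iota_{jl}$ is part of the data. So
$$g(\vec\theta\beta,\vec\delta\beta,\iota_{jl}[\vec\theta\beta,\vec\varphi\beta,\vec\xi],f_l\beta\,\vec\xi)$$
is reducible by the outer induction hypothesis. The domains of the abstractions in $h_l$ are instances of data at reducible tuples, so they are strongly normalizing. By repeated use of Lemma \ref{cand}(3), $h_l$ is reducible. Hence $u_j[\vec\theta,\vec\delta,\vec\varphi,\vec f,\vec h]$ is reducible.
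\end{proof}

With the sorts (c), this answers the third question of \cite{AC20}.

\section{Conclusion}

The looping term of \cite{AC20} shows that Theorem \ref{sn} fails if impredicative proofs may be reduced. Our results show that this is the only source of divergence in these theories, and that it does not affect decidability. Among the constructions of Lean considered in Section \ref{examples}, the only one excluded is large elimination for recursive propositions, which is undecidable in general.

We have not treated mutual or nested inductive types. Our decision procedure is a search, and we do not claim that the algorithm in Lean's kernel terminates or is complete. Felicissimo, Lennon-Bertrand and Leray \cite{FLL26} derive practical algorithms from reduction-free normalization for a theory with products, sums, unit and natural numbers. It would be interesting to extend their method to matching operations.

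\end{document}
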